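\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Bb}{\mathbb B}
\newcommand{\Lb}{\mathbb L}
\newcommand{\Pb}{\mathbb P}
\newcommand{\F}{\mathcal F}
\newcommand{\M}{\mathcal M}
\newcommand{\eps}{\varepsilon}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\title{Sharp Besov--Morrey conditions for the strong well-posedness of kinetic SDEs driven by symmetric $\alpha$-stable processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

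\begin{abstract}
We study the equation $dX_t=(V_t+F(t,X_t))dt$, where $V$ solves a non-degenerate SDE driven by a symmetric $\alpha$-stable process, $\alpha\in(0,2]$, and $F$ is $\beta$-H\"older continuous with $\beta>1/(1+\alpha)$. In any dimension we prove strong well-posedness from every initial point when $F$ has half a derivative in a suitable Morrey space. This contains the Peano-type criterion of Lucertini, Menozzi and Pagliarani, which requires a full derivative and $\alpha=2$. Both exponents in our condition are optimal. As a consequence we find, endpoints included, the Besov spaces in which a $\beta$-H\"older drift must lie for pathwise uniqueness to be guaranteed. In dimension one no additional condition is needed, and for $\alpha>1$ this remains true for the fully coupled system with Lipschitz coefficients in the velocity equation. The multi-dimensional proof combines a Zvonkin transform with a velocity averaging lemma.
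\end{abstract}

\section{Introduction}

This paper deals with pathwise uniqueness, on a time interval $[0,T]$, for the degenerate system
\begin{align}
dV_t&=\mu(t,V_t)\,dt+\sigma(t,V_{t-})\,dL_t,\label{V}\\
dX_t&=\big(V_t+F(t,X_t)\big)\,dt,\label{X}
\end{align}
where
\begin{itemize}
\item $L$ is a rotationally invariant $\alpha$-stable L\'evy process in $\R^d$ with $\alpha\in(0,2]$, hence a Brownian motion if $\alpha=2$;
\item $\mu,F:[0,T]\times\R^d\to\R^d$ and $\sigma:[0,T]\times\R^d\to\R^{d\times d}$ are measurable.
\end{itemize}
One may think of $X$ as the position of a particle that has its own random velocity $V$ and is also carried by a rough flow $F$. The noise reaches $X$ only after an integration in time, and it produces fluctuations of order $t^{1+1/\alpha}$ in a short time $t$. A $\beta$-H\"older drift can separate two trajectories by $t^{1/(1-\beta)}$. The noise therefore prevails when $\beta>1/(1+\alpha)$.

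Lucertini, Menozzi and Pagliarani \cite{LMP} proved strong well-posedness in this whole range in two situations: (i) $d=1$ and $\alpha\in(1,2]$; (ii) $\alpha=2$ and $\nabla F$ satisfies an integrability condition modelled on the Peano drift $|x|^\beta$. We replace the condition in (ii) by an optimal one, which involves only half a derivative and applies to every $\alpha\in(0,2]$. We also extend (i) to the fully coupled system, a case left open in \cite{LMP}.

\subsection{Weak and strong uniqueness: state of the art}

Much of the literature concerns systems that include
\begin{equation}\label{coupled}
dV_t=\mu(t,V_t,X_t)\,dt+\sigma(t,V_{t-},X_t)\,dL_t,\qquad dX_t=\big(V_t+F(t,X_t)\big)\,dt.
\end{equation}
Uniqueness in law holds for $\beta>1/(1+\alpha)$ and can fail for $\beta<1/(1+\alpha)$. This is due to Chaudru de Raynal and Menozzi \cite{C18,CM} for $\alpha=2$, and to Marino and Menozzi \cite{MM} for $\alpha\in(1,2)$. The method of Zvonkin \cite{Zv} gives pathwise uniqueness for $\beta>(1+\alpha/2)/(1+\alpha)$; see \cite{C17,CHM} for $\alpha=2$ and Hao, Wu and Zhang \cite{HWZ} for $\alpha\in(1,2)$. The results of \cite{LMP} lie between these two thresholds.

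Two recent works point to the exponent $1/2$. Hess-Childs and Rowan \cite[Theorem 1.9 and Corollary 1.10]{HR} construct, for each $\beta<1/2$, a random planar $\beta$-H\"older drift for which uniqueness fails under any given Lipschitz forcing. This applies to the forcing $\int_0^tV_sds$, so some additional hypothesis is unavoidable when $d\ge2$ and $\beta<1/2$. Chen and Hao \cite{CH} prove strong well-posedness of $dV_t=b(X_t)dt+dW_t$, $dX_t=V_tdt$ for bounded $1/2$-H\"older forces $b$, by averaging over the velocity. In their model the rough term acts on the same component as the noise and can be removed by Girsanov's theorem, which is not possible in \eqref{X}. A related gain for deterministic Newtonian flows was found by Champagnat and Jabin \cite{CJ}.

\subsection{Main results and open problems}

\begin{notation}
We set $H:=1+1/\alpha$ and $\delta_hg(x):=g(x+h)-g(x)$. The ball of radius $R$ centred at $y$ is $\Bb_R(y)$, and $\Bb_R:=\Bb_R(0)$. For $g=g(t,x)$ let $[g]_\beta:=\sup_{t,x,h\neq0}|h|^{-\beta}|\delta_hg(t,x)|$. We write $g\in L^\infty_TC^\beta$ if $[g]_\beta+\sup_t|g(t,0)|<\infty$, and $g\in L^\infty_TC^\beta_b$ if $g$ is also bounded.
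\end{notation}

Solutions are adapted to a filtration $(\F_t)$ that satisfies the usual conditions and for which $L$ is a L\'evy process. \emph{Pathwise uniqueness} for \eqref{X} means that two solutions with the same $V$ and the same $X_0$ coincide. We call \eqref{X} \emph{strongly well-posed} if, in addition, it has a solution adapted to the completed filtration generated by $X_0$ and $V$. When \eqref{V} is strongly well-posed, as is assumed in \cite{LMP}, this gives strong well-posedness of the whole system.

The standing hypotheses are the following. For $\alpha>1$ they are those of \cite{LMP}.
\begin{itemize}
\item[{[\textbf{Coe}]}] There is $\Lambda\ge1$ such that $\Lambda^{-1}I_d\le\sigma\sigma^*\le\Lambda I_d$.
\item[{[\textbf{Hol}]}] $\mu,\sigma\in L^\infty_TC^\gamma_b$ and $F\in L^\infty_TC^\beta$, where $(1-\alpha)_+<\gamma<1$ and $\frac1{1+\alpha}<\beta<1$.
\end{itemize}
In higher dimension we use one of two further conditions on $F$.
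\begin{itemize}
\item[{[\textbf{Mor}]}] There are $C>0$ and $a<\frac{\alpha-1}{\alpha+1}$ such that
\begin{equation}\label{Mor}
\frac1{R^d}\int_{\Bb_R(y)}|\delta_hF(t,x)|^2dx\le C\,|h|\,R^{-a},\qquad t\in(0,T],\quad y\in\R^d,\quad 0<|h|\le R\le t^H.
\end{equation}
\item[{[\textbf{Van}]}] For every $R>0$, $\ \int_0^T\int_{\Bb_R}|\delta_hF(t,x)|^2dx\,dt=o(|h|)$ as $h\to0$.
\end{itemize}

\begin{theorem}\label{main}
Let $\alpha\in(0,2]$ and assume \emph{[\textbf{Coe}]} and \emph{[\textbf{Hol}]}. Then \eqref{X} is strongly well-posed in each of the following cases:
\begin{itemize}
\item[(i)] $d=1$, for any initial law. Moreover, for almost every realization of $(X_0,V)$ the ordinary differential equation \eqref{X} has exactly one solution.
\item[(ii)] $d\ge1$ and \emph{[\textbf{Mor}]} holds, for any initial law.
\item[(iii)] $d\ge1$, \emph{[\textbf{Van}]} holds and $(V_0,X_0)$ has a density.
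\end{itemize}
\end{theorem}

\begin{remark}
The Peano-type hypothesis of \cite{LMP} implies [\textbf{Mor}] (Proposition \ref{examples}). Hence Theorem \ref{main} contains the main theorem of \cite{LMP}. Hypothesis [\textbf{Mor}] also holds for Peano drifts with any $\alpha$. It is automatic if $\beta\ge1/2$, and in particular if $\alpha\le1$. Hypothesis [\textbf{Van}] holds if $F\in L^2([0,T];H^{1/2}_{\rm loc})$.
\end{remark}

\begin{theorem}\label{th:coupled}
Let $d=1$ and $\alpha\in(1,2]$. Let $\mu(t,v,x)$ and $\sigma(t,v,x)$ be bounded and Lipschitz continuous in $(v,x)$, uniformly in $t$, and assume \emph{[\textbf{Coe}]}. If $F\in L^\infty_TC^\beta$ with $\frac1{1+\alpha}<\beta<1$, then strong existence and pathwise uniqueness hold for \eqref{coupled}.
\end{theorem}

The next result shows that the $o(|h|)$ in [\textbf{Van}] cannot be replaced by $O(|h|)$, and that the inequalities on $a$ and $\beta$ must be strict.

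\begin{theorem}\label{th:counter}
Let $d\ge2$, $\alpha\in(0,2]$, $\mu=0$ and $\sigma=I_d$. In each of the following cases there is a compactly supported $F$ with the stated properties for which pathwise uniqueness fails.
\begin{itemize}
\item[(a)] The initial law is any given compactly supported law, $F\in L^\infty_TC^\beta_b$ for all $\beta<1/2$, and $\int_0^T\sup_x|\delta_hF(t,x)|^2dt\le C|h|$.
\item[(b)] $V_0=X_0=0$, $\beta\in(\frac1{1+\alpha},\frac12)$ is given, $F\in L^\infty_TC^\beta_b$, and \eqref{Mor} holds with $a=\frac{\alpha-1}{\alpha+1}$. Moreover,
\begin{equation}\label{Besov}
\sup_{t\in[0,T]}\|\delta_hF(t,\cdot)\|_{L^p(\R^d)}\le C|h|^s,\qquad h\in\R^d,
\end{equation}
for all $s\in(\beta,1]$ and $p\ge1$ such that $p(s-\beta)\le\frac{\alpha+1}{\alpha-1}\,d\,(1-2\beta)$.
\item[(c)] $V_0=X_0=0$ and $F\in L^\infty_TC_b^{1/(1+\alpha)}$.
\end{itemize}
\end{theorem}

For $s<1$, condition \eqref{Besov} is a bound in the Besov space $\dot B^s_{p,\infty}$. For $s=1$ it is a Sobolev or $BV$ bound. In this scale we obtain an exact answer.

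\begin{corollary}\label{cor}
Let $d\ge2$, $\alpha\in(1,2]$, $\frac1{1+\alpha}<\beta<\frac12$, $s\in(\beta,1]$ and $p\in[1,\infty]$. Equation \eqref{X} is strongly well-posed for all initial laws and all coefficients satisfying \emph{[\textbf{Coe}]}, \emph{[\textbf{Hol}]} and \eqref{Besov} if and only if
\begin{equation}\label{range}
s\ge\frac12\qquad\text{and}\qquad p\,(s-\beta)>\frac{\alpha+1}{\alpha-1}\,d\,(1-2\beta).
\end{equation}
\end{corollary}

For instance, when $\alpha=2$, a bound on $\nabla F$ in $L^\infty_TL^p$ suffices exactly when $p>3d(1-2\beta)/(1-\beta)$. In the H\"older scale alone, Theorems \ref{main} and \ref{th:counter} show that for $d\ge2$ and $\alpha\in(0,2]$ the exact condition is $\beta\ge1/2$ together with $\beta>1/(1+\alpha)$.

\smallskip
\emph{The one-dimensional setting.} For autonomous $V$, the maximal and minimal solutions have the same law and so coincide. This classical argument (see \cite{TTW}) is not available for \eqref{coupled}. There we evaluate the Zvonkin transform at both positions with the \emph{same} velocity. The transformed difference has the sign of a continuous process of finite variation, so it has no local time at zero. In contrast with \cite{LMP}, no regularity in $x$ of the velocity gradient of the transform is used.

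\smallskip
\emph{The multi-dimensional setting.} The Zvonkin transform turns the difference of two solutions into a martingale, which we test with the logarithmic functional of Crippa and De Lellis \cite{CD}. The main step is an $L^2$ bound on its quadratic variation at each spatial frequency (Proposition \ref{QV}). The bound gains half a derivative, as in the averaging lemmas of kinetic theory \cite{GLPS}. The difficulty is that the rough field $F$ is both the source and the transport coefficient in the equation for the transform. We use a Littlewood--Paley decomposition, as in \cite{HWZ}, and isolate the worst paraproduct, in the spirit of \cite{GIP}. The averaging lemma is proved with the multiplier of Jabin, Lin and Tadmor \cite{JLT}; see also \cite{AL,Zhu}.

\smallskip
\emph{The counterexamples.} The idea of separating trajectories by a cascade of random shear flows comes from \cite{HR}. We tune the cascade so that a bounded gain at each scale is enough, which reaches the critical exponents. In (b) and (c) we also concentrate it at one point of space-time.

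\smallskip
\emph{Open problems.} We do not treat \eqref{coupled} for $d\ge2$, nor the exponent $\beta=1/(1+\alpha)$ for $d=1$. Our counterexamples depend on time, and the analogue of Corollary \ref{cor} for time-independent drifts may have a different range.

\smallskip
Section \ref{sec:prel} contains the scaling reduction and the gradient and density estimates. Section \ref{sec:one} proves Theorem \ref{main}-(i) and Theorem \ref{th:coupled}. Section \ref{sec:multi} discusses [\textbf{Mor}] and proves Theorem \ref{main}-(ii),(iii); the technical estimates are deferred to its last three subsections. Section \ref{sec:counter} proves Theorem \ref{th:counter} and Corollary \ref{cor}.

\section{Preliminaries}\label{sec:prel}

In this section [\textbf{Coe}] and [\textbf{Hol}] are in force. We set
\[
\kappa:=\min\Big\{\beta-\frac1{1+\alpha},\,1-\beta\Big\}\in\Big(0,\frac1H\Big),\qquad \omega(v):=c\,(1+|v|)^{-d-\alpha},\qquad \omega_t(v):=t^{-d/\alpha}\omega(t^{-1/\alpha}v),
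\]
where $c$ makes $\omega$ a probability density. We fix a smooth cutoff $\chi$ with $\mathbf 1_{\Bb_1}\le\chi\le\mathbf 1_{\Bb_2}$. There is $C_\chi\ge1$ such that $[\chi(\cdot/R)F]_\beta\le C_\chi[F]_\beta$ for all $R>0$ whenever $F(\cdot,0)=0$.

\subsection{The autonomous component and scaling}

The following is contained in the main theorems of \cite{MZ} for $\alpha<2$ and of \cite{MPZ} for $\alpha=2$.

\begin{proposition}\label{kernel}
Equation \eqref{V} has a unique weak solution from each $(s,v)$. It is a Markov process with transition operators $Q_{s,t}$ and transition density $q$. There is $C_0$ such that $\|\nabla Q_{s,t}g\|_\infty\le C_0(t-s)^{-1/\alpha}\|g\|_\infty$ and
\[
C_0^{-1}(t-s)^{-d/\alpha}\mathbf 1_{\{|v-\vartheta_s|\le(t-s)^{1/\alpha}\}}\le q(s,v;t,v')\le C_0\,\omega_{t-s}(v-\vartheta_s),
\]
where $\vartheta$ is any solution of $\dot\vartheta_r=\mu(r,\vartheta_r)$ with $\vartheta_t=v'$.
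\end{proposition}

The cited bounds are written with a regularized flow. As $\alpha+\gamma>1$, this shifts the centre by $O((t-s)^{1/\alpha})$ and only affects $C_0$. We write $E_{s,v}$ for the expectation when $V_s=v$.

\begin{remark}[Existence]\label{compact}
Let $X^m,X'^m$ be adapted solutions of \eqref{X} with the same $V$ and with initial values tending to $X_0$. Suppose their drifts have uniformly linear growth and tend to $F$, locally uniformly in $x$ for a.e.\ $t$. Then $(L,V,X^m,X'^m)$ is tight. In any limit $(L,V,X,X')$ the increments of $L$ are independent of the joint past, so $X,X'$ are two solutions with the same $V$ and $X_0$. Apply this to mollifications of $F$. By the Gy\"ongy--Krylov criterion \cite[Lemma 1.1]{GK}, pathwise uniqueness implies that the approximate solutions converge in probability. Thus pathwise uniqueness implies strong well-posedness.
\end{remark}

Let $[s,s+\ell]\subset[0,T]$ with $\ell\le1$, and let $(\vartheta,\theta)$ solve \eqref{V}--\eqref{X} without noise. The processes
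\begin{equation}\label{scaling}
\tilde V_t=\ell^{-1/\alpha}(V-\vartheta)_{s+\ell t},\qquad \tilde X_t=\ell^{-H}(X-\theta)_{s+\ell t},\qquad t\in[0,1],
\end{equation}
solve a system of the same form, with the same $\Lambda$ and $C_0$, and with
\[
\tilde F(t,x)=\ell^{-1/\alpha}\big(F(s+\ell t,\theta_{s+\ell t}+\ell^Hx)-F(s+\ell t,\theta_{s+\ell t})\big).
\]
We have $[\tilde\mu]_\gamma\le\ell^{(\alpha+\gamma-1)/\alpha}[\mu]_\gamma$, $[\tilde\sigma]_\gamma\le\ell^{\gamma/\alpha}[\sigma]_\gamma$ and $[\tilde F]_\beta\le\ell^{H\kappa}[F]_\beta$. Hence, given $\eps\in(0,1/2]$, the new system is \emph{normalized} for small $\ell$, in the sense that
\[
T=1,\qquad \mu(\cdot,0)=F(\cdot,0)=0,\qquad [\mu]_\gamma,\ [\sigma]_\gamma,\ C_\chi[F]_\beta\le\eps.
\]
In the rest of this section the system is normalized. Constants $C$, and those implicit in $\asymp$, depend only on $d,\alpha,\beta,\gamma,\Lambda,C_0$. The number $\eps$ is chosen small in terms of the same parameters, and it is decreased finitely many times.

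Since $|\mu(t,v)|\le1+|v|$, we have $\omega(\vartheta_s)\asymp\omega(\vartheta_t)$. Also $\omega*\omega_t\le C\omega$ for $t\le1$. Therefore
\begin{equation}\label{qbounds}
q(s,v;t,v')\le C(t-s)^{-d/\alpha},\qquad\int q(s,v;t,v')\,dv\le C,\qquad \int\omega(v)\,q(s,v;t,v')\,dv\asymp\omega(v').
\end{equation}
If $\Sigma$ is predictable and $|\Sigma|\le1$, then removing the jumps of $L$ larger than $R\ell^{1/\alpha}$ and applying Doob's inequality gives
\begin{equation}\label{max}
\Pb\Big(\sup_{s\le t\le s+\ell}\Big|\int_s^t\Sigma_r\,dL_r\Big|>R\ell^{1/\alpha}\Big)\le CR^{-\alpha}.
\end{equation}
Let $V_s=\vartheta_s=v$ and $\dot\vartheta=\mu(\cdot,\vartheta)$, and put $\Xi:=\ell^{-1/\alpha}\sup_{[s,s+\ell]}|V-\vartheta|$. The drift contributes at most $\eps\,\Xi^\gamma\le(1+\Xi)/2$ to $\Xi$. Hence
\begin{equation}\label{tail}
\Pb(\Xi>R)\le CR^{-\alpha}.
\end{equation}

\subsection{Decay of oscillations in the position variable}

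\begin{notation}
Let $\varphi$ be a radial Schwartz function of integral one whose Fourier transform is constant on $\Bb_1$ and vanishes outside $\Bb_2$. Let $S_k$ be the convolution in $x$ with $2^{kd}\varphi(2^k\cdot)$. For $k\in\Z$ set $\Delta_k:=S_k-S_{k-1}$ and $\tilde\Delta_k:=S_{k+1}-S_{k-2}$, so that $\tilde\Delta_k\Delta_k=\Delta_k$. For functions of $(v,x)$, $\nabla$ means $\nabla_x$ and $|\cdot|_p$ is the $L^p$ norm in $x$ alone. We write $\|\cdot\|_p$ for the norm of $\Lb^p$, where $\Lb^1:=L^1(dv\,dx)$, $\Lb^2:=L^2(\omega(v)dv\,dx)$, and $\Lb^\infty$ is the space of bounded Borel functions.
\end{notation}

A \emph{regular field} is a compactly supported measurable $b:[0,1]\times\R^d\to\R^d$, with bounded $x$-derivatives of all orders, such that $[b]_\beta\le\eps$. For a constant $K\ge1$ fixed below, put
\begin{equation}\label{ellk}
\ell_k:=\min\{1,K2^{-k/H}\},\qquad\text{so that}\qquad \ell_k2^{k(1-\beta)}\le K2^{-\kappa|k|}.
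\end{equation}
Let $\Phi^k_{s,t}$ be the random flow of $\dot x=V_t+S_kb(t,x)$, and let $P^k_{s,t}g(v,x):=E_{s,v}\,g(V_t,\Phi^k_{s,t}(x))$. We have $|\nabla S_kb|\le C\eps2^{k(1-\beta)}$. So, if $K\eps$ is small and $t-s\le\ell_k$, the Jacobian of $\Phi^k_{s,t}$ lies in $[1/2,2]$. In particular $|P^k_{s,t}g|_p\le2Q_{s,t}|g|_p$, and by \eqref{qbounds} these operators are uniformly bounded on the three spaces $\Lb^p$.

\begin{lemma}\label{contraction}
One can choose $K$, and then $\eps$, so that for every regular field, every $k\in\Z$ and $0\le s\le1-2\ell_k$, the operator $P^k_{s,s+\ell_k}\tilde\Delta_kP^k_{s+\ell_k,s+2\ell_k}$ has norm at most $1/4$ on $\Lb^p$, $p=1,2,\infty$.
\end{lemma}

\begin{proof}
Here $C$ does not depend on $K$, and $o(1)$ tends to $0$ with $\eps$ for fixed $K$, uniformly in $b,k,s,v$. Put $\ell=\ell_k$ and $t=s+\ell$, so that $2^k\ell^H=K^H$. Start $V$ at $(s,v)$, take $\vartheta$ and $\Xi$ as in \eqref{tail}, and set $W_r=\int_s^r(V-\vartheta)$.

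\emph{Step 1.} Define a signed measure $\lambda$ by $\int g\,d\lambda=E\,\tilde\Delta_kg(V_t,W_t)$. We claim that its total variation is at most $CK^{-H}+o(1)$.

Let $|g|\le1$ and $t'=t-\delta\ell$ with $\delta\le1/2$. Replacing $W_t$ by $W_{t'}$ changes $\int g\,d\lambda$ by at most $CE\min\{1,\delta K^H\Xi\}$. By \eqref{tail} we can fix $\delta=\delta(K)$ so that this is below $K^{-H}$. We are left with $Eg'(V_{t'},W_{t'})$, where $g'=\tilde\Delta_kQ_{t',t}g$. The function $g'$ is bounded, and its Lipschitz constants are $C(\delta\ell)^{-1/\alpha}$ in $v$ and $CK^H\ell^{-H}$ in $x$.

Set $\bar V_r=\vartheta_r+\int_s^r\sigma(r',\vartheta_{r'})dL_{r'}$ and $\bar W_r=\int_s^r(\bar V-\vartheta)$. On $\{\Xi\le R\}$, the drift part of $V-\bar V$ is at most $\eps R^\gamma\ell^{1/\alpha}$ and its stochastic integrand is at most $\eps R^\gamma$. By \eqref{max} and \eqref{tail}, $\ell^{-1/\alpha}\sup_{[s,t]}|V-\bar V|$ is $o(1)$ in probability. So we may replace $(V_{t'},W_{t'})$ by $(\bar V_{t'},\bar W_{t'})$ at a cost $o(1)$.

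By [\textbf{Coe}], the L\'evy measure (or covariance) of $\bar V-\vartheta$ dominates that of $cL$ for some $c>0$. Thus $\bar V-\vartheta$ is, in law, the sum of $c(L-L_s)$ and an independent process. The vector $(L_1,\int_0^1L_rdr)$ has a non-degenerate stable law, so its density belongs to $W^{1,1}$. By scaling, $(\bar V_{t'},\bar W_{t'})$ has a density $\bar p$ with $\|\nabla\bar p\|_1\le C\ell^{-H}$. Hence $|Eg'(\bar V_{t'},\bar W_{t'})|\le\|\tilde\Delta_k\bar p\|_1\le C2^{-k}\ell^{-H}=CK^{-H}$, which proves the claim.

\emph{Step 2.} Let $\Theta$ be the flow from time $s$ to time $t$ of $\dot x=\vartheta_r+S_kb(r,x)$. By Gronwall's lemma,
\[
2^k\sup_x|\Phi^k_{s,t}(x)-\Theta(x)-W_t|\le\zeta:=CK^{1+H}\eps\,\Xi.
\]
The kernel of $\tilde\Delta_k$ is a rescaled Schwartz function, and both flows have Jacobian in $[1/2,2]$. Therefore
\[
\big|\tilde\Delta_kg(V_t,\Phi^k_{s,t}(\cdot))-\tilde\Delta_kg(V_t,\Theta(\cdot)+W_t)\big|_p\le C\min\{1,\zeta\}\,|g(V_t,\cdot)|_p.
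\]
It follows that $|P^k_{s,t}\tilde\Delta_kg(v,\cdot)|_p\le\int|g(v',\cdot)|_p\,\pi(dv')$, where
\[
\pi(dv'):=2|\lambda|(dv'\times\R^d)+CE[\min\{1,\zeta\};V_t\in dv']\le Cq(s,v;t,v')\,dv'.
\]
Given $\eta>0$, we can choose $K$ and then $\eps$ so that $\pi$ has mass at most $\eta$.

\emph{Step 3.} If $\mathcal P$ is the operator in the statement, then $|\mathcal Pg(v,\cdot)|_p\le\int n_v(w)|g(w,\cdot)|_p\,dw$ with $n_v(w)=2\int q(t,v';t+\ell,w)\pi(dv')$. This kernel satisfies
\[
\int n_v(w)\,dw\le2\eta,\qquad n_v(w)\le C\min\{\eta\,\ell^{-d/\alpha},\,q(s,v;t+\ell,w)\}.
\]
The norm of $\mathcal P$ on $\Lb^\infty$ is thus at most $2\eta$. On $\Lb^2$ it is at most $C\eta^{1/2}$, by the Cauchy--Schwarz inequality and \eqref{qbounds}. On $\Lb^1$ it is at most $C\int\min\{\eta,\omega(v)\}dv$, by Proposition \ref{kernel}. It remains to take $\eta$ small.
\end{proof}

From now on $K$ is fixed.

\subsection{Gradient and density estimates}

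Let $b$ be a regular field and $\Phi$ the flow of $\dot x=V_t+b(t,x)$. Set
\[
U(s,x)=f(V_{t^*},\Phi_{s,t^*}(x))+c\int_s^{t^*}b(r,\Phi_{s,r}(x))\,dr,\qquad u(s,v,x)=E_{s,v}U(s,x).
\]
We need two cases. If $c=0$, $f\in C_c^\infty(\R^{2d})$ and $t^*\le1$, we write $u=u^f$. If $c=1$, $f=0$ and $t^*=1$, we call $u$ the \emph{Zvonkin transform} of $b$. All $x$-derivatives of $u$ are bounded in $L^1(dx)\cap L^\infty(dx)$, uniformly in $(s,v)$, and those of $u^f$ are bounded in $\Lb^1$. These bounds depend on $b$. They ensure that the quantities absorbed below are finite.

Let $\xi$ be adapted and absolutely continuous, with $\dot\xi-V$ bounded. Pathwise, $\partial_sU+\nabla U\,(V_s+b)+cb=0$. Apply the chain rule to $U(t,\xi_t)$ and take conditional expectations. By the Markov property,
\begin{equation}\label{mart}
u(t,V_t,\xi_t)+\int_s^t\Big(c\,b(r,\xi_r)+\nabla u(r,V_r,\xi_r)\big(V_r+b(r,\xi_r)-\dot\xi_r\big)\Big)dr\quad\text{is a martingale.}
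\end{equation}
Let $A$ be $\Delta_k$ or $\nabla S_k$, with kernel $\phi^A$. Take $\xi_t=\Phi^k_{s,t}(x)-y$ in \eqref{mart} and integrate against $\phi^A(y)dy$. This shows that
\begin{equation}\label{MA}
\M^A_{s,t}(x):=Au(t,V_t,\Phi^k_{s,t}(x))-Au(s,V_s,x)+\int_s^tG^A(r,V_r,\Phi^k_{s,r}(x))\,dr
\end{equation}
is a martingale in $t$, where
\begin{equation}\label{GA}
G^A:=cAb+A(\nabla u\,b)-(A\nabla u)S_kb=cAb+\int\phi^A(y)\nabla u(\cdot-y)\big(b(\cdot-y)-S_kb\big)dy.
\end{equation}
Write $u_k=\Delta_ku$, $b_k=\Delta_kb$ and $G_k=G^{\Delta_k}$. With $s'=(s+\ell_k)\wedge t^*$, \eqref{MA} gives
\[
u_k(s)=P^k_{s,s'}u_k(s')+D_k(s),\qquad D_k(s):=\int_s^{s'}P^k_{s,r}G_k(r)\,dr.
\]
We iterate this identity two steps at a time, using $u_k=\tilde\Delta_ku_k$ and Lemma \ref{contraction}. For $p=1,2,\infty$ we get
\begin{align}
\|u_k(s)\|_p&\le C2^{-(t^*-s)/\ell_k}\|\Delta_kf\|_p+C\sum_{i\ge0:\ s+i\ell_k<t^*}2^{-i}\|D_k(s+i\ell_k)\|_p\label{iter}\\
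&\le C2^{-(t^*-s)/\ell_k}\|\Delta_kf\|_p+C\int_s^{t^*}2^{-(r-s)/\ell_k}\|G_k(r)\|_p\,dr.\label{iter2}
\end{align}

\begin{proposition}\label{basic}
\emph{(a)} The Zvonkin transform satisfies $|\nabla u|\le C[b]_\beta$. Moreover $|\nabla u^f|\le C_f$, uniformly over regular fields.

\emph{(b)} For any solution of the normalized system, the law of $(V_t,X_t)$ is determined by that of $(V_0,X_0)$, and it has a density bounded by $Ct^{-d(H+1/\alpha)}$. If $(V_0,X_0)$ has a bounded and compactly supported density, these densities are bounded uniformly in $t\in[0,1]$.
\end{proposition}

\begin{proof}
(a) By \eqref{GA}, $|G_k|\le C[b]_\beta2^{-k\beta}(c+\sup|\nabla u|)$. Multiply \eqref{iter2} by $2^k$, sum over $k$ and use \eqref{ellk}. This gives
\[
\sup|\nabla u|\le C\sum_k2^k\|\Delta_kf\|_\infty+C[b]_\beta\,(c+\sup|\nabla u|),
\]
and the term with $\sup|\nabla u|$ on the right is absorbed.

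(b) \emph{Step 1: an $\Lb^1$ estimate.} Let $u=u^f$ and $N(s)=\sum_j2^{j(1-\beta)}\|u_j(s)\|_1$. We claim that $\|G_k(s)\|_1\le CN(s)$. For $j\le k+3$, the contribution of $u_j$ to $\|G_k\|_1$ is at most $C2^{j-k\beta}\|u_j\|_1$ by \eqref{GA}. For $j>k+3$, the Fourier supports show that the contribution of $u_j$ to $G_k$ is $\Delta_k(\nabla u_j\,(b-S_{j-3}b))$, whose norm is at most $C2^{j(1-\beta)}\|u_j\|_1$. The claim follows.

Let $\nu=H(1-\beta)<1$. For $h\le1$ we have $\sum_k2^{k(1-\beta)}2^{-h/\ell_k}\le Ch^{-\nu}$. So \eqref{iter2} gives
\[
N(s)\le C(t^*-s)^{-\nu}\|f\|_1+C\int_s^{t^*}(r-s)^{-\nu}N(r)\,dr.
\]
By the singular Gronwall lemma, $N(s)\le C(t^*-s)^{-\nu}\|f\|_1$. Inserting this in \eqref{iter2}, we obtain
\begin{equation}\label{L1}
\|u_k(s)\|_1\le C\min\{1,\,2^{-k/H}(t^*-s)^{-1}\}\,\|f\|_1.
\end{equation}

\emph{Step 2: regular fields.} Let $V_0=v$, and let $\xi$ be independent of $V$ with a bounded density. Let $m(t)$ be the supremum of the density of $(V_t,\Phi_{0,t}(\xi))$. Then $m(t)\le C_{b,\xi}\,t^{-d/\alpha}$. Take $t^*=t$. The Markov property at time $t/2$, Bernstein's inequality and \eqref{qbounds} give
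\[
|Ef(V_t,\Phi_{0,t}(\xi))|\le\sum_k\min\{C2^{kd}t^{-d/\alpha},\,m(t/2)\}\,\|u_k(t/2)\|_1.
\]
Split the sum at $2^k=Rt^{-H}$ and use \eqref{L1}. With $d'=d(H+1/\alpha)$ we get $m(t)\le CR^dt^{-d'}+CR^{-1/H}m(t/2)$. For large $R$ this yields $\sup_tt^{d'}m(t)\le C$. Letting $\xi$ concentrate at a point, we find $\|u^f(0)\|_\infty\le Ct^{-d'}\|f\|_1$. Also, for $g\in C_c^\infty(\R^{2d})$, \eqref{L1} gives
\[
\Big|\iint u^f(0)\,g\Big|\le C\|f\|_1\sum_k\|\tilde\Delta_kg\|_\infty\le C_g\|f\|_1.
\]

\emph{Step 3: the drift $F$.} Let $b^m\to F$ locally uniformly, where $b^m$ is a mollification of $\chi(\cdot/m)F$, and let $u^{f,m}$ correspond to $b^m$. Let $\xi$ equal $X$ until the exit time $\tau_R$ of $X$ from $\Bb_R$, and follow $\dot\xi=V+b^m(\cdot,\xi)$ afterwards. By \eqref{mart} and (a),
\[
|Ef(V_t,X_t)-Eu^{f,m}(0,V_0,X_0)|\le C_f\sup_{[0,1]\times\Bb_R}|F-b^m|+2\|f\|_\infty\Pb(\tau_R<t).
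\]
Hence $Ef(V_t,X_t)=\lim_mEu^{f,m}(0,V_0,X_0)$. All the assertions now follow from Step 2. For the last one, take $f\ge0$ and $g$ above the initial density.
\end{proof}

\section{One-dimensional setting}\label{sec:one}

\subsection{Proof of Theorem \ref{main}-(i)}

Choose $F^m$, Lipschitz in $x$, with $1/m\le F^m-F\le2/m$, and let $X^m$ be the corresponding solution. For each realization of $(X_0,V)$, every solution of \eqref{X} lies below $X^m$, and every limit point of $(X^m)$ is a solution. So $X^m$ converges to the maximal solution $\overline X$, which is therefore adapted to $(X_0,V)$. The same holds for the minimal solution $\underline X$. Apply Proposition \ref{basic}-(b) on successive short intervals, after the scaling \eqref{scaling}. It shows that $\underline X_t$ and $\overline X_t$ have the same law. Since $\underline X\le\overline X$ and both are continuous, they coincide almost surely. \qed

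\subsection{Proof of Theorem \ref{th:coupled}}

Let $\mathcal A$ be the generator of $L$, acting on $v$, and let $\mathcal L_x=|\sigma(t,v,x)|^\alpha\mathcal A+\mu(t,v,x)\partial_v$. Fix $R>0$ and put $f=\chi(\cdot/R)F$. In this subsection constants may depend on $R$ and on the coefficients. For large $\lambda$, the problem
\[
\big(\partial_t+\mathcal L_x+(v+F(t,x))\partial_x-\lambda\big)u=-f,\qquad u(T,\cdot)=0,
\]
has a bounded classical solution such that
\begin{equation}\label{schauder}
|\partial_xu|\le\tfrac12,\qquad |\partial_vu|+|\mathcal Au|\le C.
\end{equation}
This follows from known results.
\begin{itemize}
\item For $\alpha<2$, \cite[Theorem 6.11]{HWZ} provides a classical solution with $|u|\le\lambda^{-1}\sup|f|$. Its H\"older norms of order $\beta+\frac\alpha{1+\alpha}>1$ in $x$, and of some order larger than $\alpha$ in $v$, are bounded uniformly in $t$ and $\lambda$. Interpolation gives \eqref{schauder}.
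\item For $\alpha=2$, by \cite[Theorems 1.1 and 1.4]{CMPZ} the transition density $p$ of \eqref{coupled} satisfies $|\partial_v^jp|\le C(t-s)^{-j/2}g$ for $j\le2$ and $|\partial_xp|\le C(t-s)^{-3/2}g$, with matching H\"older estimates. Here $g$ is a Gaussian density whose position marginal has variance of order $(t-s)^3$. Put $u(s,z)=\int_s^Te^{-\lambda(t-s)}\int p(s,z;t,z')f(t,z')dz'dt$, and subtract from $f$ its value at the centre of $g$ when differentiating. We obtain $|\partial_xu|\le C\int_0^Te^{-\lambda r}r^{3(\beta-1)/2}dr$, and bounded $\partial_vu$ and $\partial^2_vu$.
\end{itemize}

Weak existence follows by compactness. By the Yamada--Watanabe theorem it is enough to prove pathwise uniqueness. Let $(V,X)$ and $(V',X')$ be solutions with the same noise and initial value. Put $\Gamma=V-V'$ and $Y=X-X'$. All processes are stopped when $|X|\vee|X'|\geq R$ for the first time.

\paragraph{First step: a Tanaka formula without local time.} Set $Z_t=Y_t+u(t,V_t,X_t)-u(t,V_t,X'_t)$. By \eqref{schauder}, $Z$ has the sign of $Y$ and $\frac12|Y|\le|Z|\le\frac32|Y|$. By It\^o's formula, $dZ_t=g_t\,dt+dN_t$, where $N$ is a local martingale and
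\[
g=\Gamma\,\big(1+\partial_xu(t,V,X')\big)+\lambda\big(u(t,V,X)-u(t,V,X')\big)-(\mathcal L_X-\mathcal L_{X'})u(t,V,X').
\]
By \eqref{schauder} and the Lipschitz continuity of $\mu$ and $\sigma$, we have $|g|\le C(|\Gamma|+|Y|)$.

Let $\psi_\delta(y)=y(\delta^2+y^2)^{-1/2}$. Since $Y$ is absolutely continuous,
\[
Z_t\psi_\delta(Y_t)=\int_0^t\psi_\delta(Y_r)\,dZ_r+\int_0^tZ_r\psi_\delta'(Y_r)\dot Y_r\,dr.
\]
The function $y\psi'_\delta(y)$ is bounded uniformly in $\delta$ and tends to $0$ pointwise as $\delta\to0$. Hence $|Z_t|=\int_0^t\operatorname{sgn}(Y_r)dZ_r$. For every stopping time $\tau\le T$ we deduce
\begin{equation}\label{dom}
E|Y_\tau|\le CE\int_0^\tau(|\Gamma_r|+|Y_r|)\,dr.
\end{equation}

\paragraph{Second step: moments of order $1/2$.} We recall Lenglart's inequality \cite{Le}. Let $\xi\ge0$ be adapted and right-continuous, and let $A$ be adapted, continuous and increasing with $A_0=0$. If $E\xi_\tau\le EA_\tau$ for all bounded stopping times, then $E\sup_{[0,t]}\xi^p\le C_pEA_t^p$ for $0<p<1$.

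Let $m(t)=E\sup_{[0,t]}(|\Gamma|+|Y|)^{1/2}$, which is finite. By \eqref{dom}, $E\sup_{[0,t]}|Y|^{1/2}\le Ct^{1/2}m(t)$. The drift part of $\Gamma$ obeys the same bound. So does the part driven by the jumps of $L$ larger than $1$, because for $\alpha>1$ its total variation satisfies \eqref{dom} in place of $|Y|$. What remains of $\Gamma$ is a martingale whose square is dominated by $C\int(|\Gamma|+|Y|)^2dr$. Lenglart's inequality with $p=1/4$ bounds its contribution by $Ct^{1/4}m(t)$.

Altogether $m(t)\le Ct^{1/4}m(t)$, so $m(t)=0$ for small $t$. We iterate in time and let $R\to\infty$. \qed

\section{Multi-dimensional setting}\label{sec:multi}

\subsection{Drifts satisfying the Morrey condition}

For $\alpha=2$, Hypothesis [\textbf{Pea}] of \cite{LMP} provides $g\in L^1([0,T])$ such that the mollifications $F^{(\delta)}$ of $F$ satisfy
\begin{equation}\label{Pea}
\int|\nabla F^{(\delta)}(t,x)|\,r^{-3d/2}e^{-|x-y|^2/(2r^3)}dx\le g(r),\qquad 0<r\le t\le T,\quad y\in\R^d,\quad\delta>0.
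\end{equation}

\begin{proposition}\label{examples}
Let $F\in L^\infty_TC^\beta$ with $\frac1{1+\alpha}<\beta<1$. Then \emph{[\textbf{Mor}]} holds in each of the following cases:
\begin{itemize}
\item[(a)] $\beta\ge1/2$;
\item[(b)] $\alpha=2$ and \eqref{Pea} holds;
\item[(c)] $F(t,x)=A(t)|x|^\beta$ with $A$ bounded and $\R^d$-valued;
\item[(d)] $\beta<1/2$, and \eqref{Besov} holds with $s,p$ as in \eqref{range}.
\end{itemize}
\end{proposition}

\begin{proof}
Note that $1-2\beta<\frac{\alpha-1}{\alpha+1}$. In case (a), $|h|^{2\beta}\le|h|R^{2\beta-1}$, so we can take $a=1-2\beta$.

In case (b), given $R\le t^{3/2}$, choose $r\in[R^{2/3}/2,R^{2/3}]$ with $g(r)\le2R^{-2/3}\|g\|_{L^1}$. The mean of $|\nabla F^{(\delta)}(t,\cdot)|$ over $\Bb_{2R}(y)$ is then at most $CR^{-2/3}$. So the mean of $|\delta_hF|$ over $\Bb_R(y)$ is at most $C|h|R^{-2/3}$. Since also $|\delta_hF|\le CR^\beta$, we can take $a=2/3-\beta<1/3$. In case (c) the mean of $|\nabla F|$ is at most $CR^{\beta-1}$, and the same argument gives $a=1-2\beta$.

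In case (d), put $p_0=(1-2\beta)/(s-\beta)$. By \eqref{range}, $p_0\le2$ and $a:=dp_0/p<\frac{\alpha-1}{\alpha+1}$. In particular $p_0\le p$. By H\"older's inequality, the left-hand side of \eqref{Mor} is at most $C|h|^{\beta(2-p_0)}(|h|^sR^{-d/p})^{p_0}=C|h|R^{-a}$.
\end{proof}

\subsection{Proof of Theorem \ref{main}-(ii) and (iii)}

By Remark \ref{compact} we only need pathwise uniqueness. Let $X,X'$ be two solutions with the same $V$ and $X_0$, and let $Y=X-X'$. For real $n\ge1$ and a field $b$ on $[0,1]\times\R^d$, set
\begin{gather*}
\Psi_n(y):=\log(1+4^n|y|^2),\qquad e_k(b):=2^{k/2}\|\Delta_kb\|_{L^2([0,1]\times\R^d)},\\
\mathcal E_n(b):=\sum_{k\in\Z}4^{-(k-n)_+}e_k(b)^2+\Big(\sum_{k\in\Z}2^{-\kappa k_+/2}e_k(b)\Big)^2.
\end{gather*}
Suppose that $\|b\|_{L^2}^2\le A$ and $\|\delta_hb\|^2_{L^2}\le A|h|$ for all $h$. The kernel of $\Delta_k$ has mean zero, so $e_k(b)^2\le CA\min\{1,2^k\}$ and
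\begin{equation}\label{En}
\mathcal E_n(b)\le CAn.
\end{equation}
If moreover $\|\delta_hb\|_{L^2}^2=o(|h|)$, then $e_k(b)\to0$ as $k\to\infty$, and $\mathcal E_n(b)=o(n)$. The proof rests on the following estimate, proved in Section \ref{sec:log}.

\begin{proposition}\label{logest}
Let the system be normalized, $t_0\in\{0,\frac12\}$ and $R\ge1$. Assume that $(V_t,X_t)$ and $(V_t,X'_t)$ have densities bounded by $D$ for $t\in[t_0,1]$. Let $\tau\in[t_0,1]$ be a stopping time such that $|V_t|,|X_t|,|X'_t|\le R$ for $t_0\le t<\tau$. Then, with $\hat F:=\mathbf 1_{\{t\ge t_0\}}\chi(\cdot/R)F$,
\[
E\Psi_n(Y_\tau)\le E\Psi_n(Y_{t_0})+C[F]_\beta+CDR^{d+\alpha}\mathcal E_n(\hat F),\qquad n\ge1.
\]
\end{proposition}

\paragraph{Proof of (iii).} Divide $[0,T]$ into intervals so short that \eqref{scaling} gives a normalized system on each. By Proposition \ref{basic}-(b), $(V,X)$ has a density at the left end of every interval. By induction it is thus enough to treat one normalized system. After conditioning on an $\F_0$-event, we may assume that the initial density is bounded and compactly supported.

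Proposition \ref{basic}-(b) then allows us to apply Proposition \ref{logest} with $t_0=0$. We take for $\tau$ the minimum of a time $t$ and the first time at which $|V|\vee|X|\vee|X'|\ge R$. By [\textbf{Van}], $\|\delta_h\hat F\|_{L^2}^2=o(|h|)$, so $E\Psi_n(Y_\tau)=o(n)$. By Fatou's lemma, $Y_\tau=0$ almost surely. It remains to let $R\to\infty$. \qed

\paragraph{Proof of (ii).} Here constants may also depend on $F$. Let $\tau_0=\inf\{t:Y_t\ne0\}$, and suppose that $\Pb(\tau_0<T)>0$. We restart the system at $\tau_0$, by the strong Markov property of $L$, and take a regular conditional law given $(\tau_0,V_{\tau_0},X_{\tau_0})$. This gives a time $s<T$ and two solutions, started at time $s$ from one deterministic point, for which $\tau_0=s$ almost surely. Thus $\tau_\eta:=\inf\{t\geq s:|Y_t|\ge\eta\}$ decreases to $s$ as $\eta\downarrow0$.

Let $\ell=2^{-j}$ with $j$ large. Apply \eqref{scaling} on $[s,s+\ell]$, with $(\vartheta,\theta)$ started from the same point. The new system is normalized and starts from the origin. From $\sup|\tilde Y|\le\eps\sup|\tilde Y|^\beta$ we get $|\tilde Y|\le1$. From $\sup|\tilde X|\le\sup|\tilde V|+\eps\sup|\tilde X|^\beta$ and \eqref{tail} we see that $|\tilde V|\vee|\tilde X|\vee|\tilde X'|$ reaches $R$ with probability at most $CR^{-\alpha}$. By Proposition \ref{basic}-(b), the densities are bounded by $C$ on $[\frac12,1]$.

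Put $\nu=H\min\{2\kappa,\frac{\alpha-1}{\alpha+1}-a\}>0$. Then $[\tilde F]_\beta^2\le C\ell^\nu$. Moreover, \eqref{Mor} with radius $(\ell/2)^H$ gives
\[
\int_{\Bb_{2^{-H}}(y)}|\delta_h\tilde F(t,x)|^2dx\le C\ell^{H(1-a)-2/\alpha}|h|\le C\ell^\nu|h|,\qquad t\in[\tfrac12,1],\quad|h|\le2^{-H}.
\]
Let $\hat F=\mathbf 1_{\{t\ge1/2\}}\chi(\cdot/R)\tilde F$. Cover $\Bb_{3R}$ by $CR^d$ such balls and use $|\tilde F|\le3R[\tilde F]_\beta$ on $\Bb_{3R}$. We find that \eqref{En} applies to $\hat F$ with $A=CR^{d+2}\ell^\nu$.

Note that $\Psi_n(Y_{s+\ell t})=\Psi_{n-jH}(\tilde Y_t)$, and assume $n-jH\ge1$. We apply Proposition \ref{logest} with $t_0=\frac12$. The stopping time is the rescaled $\tau_\eta$, truncated to $[\frac12,1]$ and stopped when $|\tilde V|\vee|\tilde X|\vee|\tilde X'|$ first reaches $R$ in this interval. On the event that the level $R$ is reached we use the bound $\Psi_{n-jH}(\tilde Y)\le Cn$. With $\psi_j:=E\Psi_n(Y_{\tau_\eta\wedge(s+2^{-j})})$, we obtain
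\[
\psi_j-\psi_{j+1}\le C\ell^{\nu/2}+CnR^{2d+2+\alpha}\ell^\nu+CnR^{-\alpha}\le Cn2^{-j\nu'}
\]
for some $\nu'>0$, by the choice $R=\ell^{-\nu/(2d+2+2\alpha)}$.

For the first $j$ with $n-jH<1$ we have $|Y|\le2^{-jH}\le2^{1-n}$ on $[s,s+2^{-j}]$, so $\psi_j\le\log5$. Summing over $j\ge j_0$, we get for large $n$
\[
\log(1+4^n\eta^2)\,\Pb(\tau_\eta\le s+2^{-j_0})\le\psi_{j_0}\le\log5+Cn2^{-j_0\nu'}.
\]
Divide by $n$, let $n\to\infty$, and then let $\eta\downarrow0$. This gives $\log4\le C2^{-j_0\nu'}$, which is false for large $j_0$. \qed

\subsection{Proof of Proposition \ref{logest}}\label{sec:log}

For the rest of Section \ref{sec:multi} the system is normalized and $B_t:=\int_0^tV_rdr$. For a random field $g$ that is a functional of the path of $V$, we write $\tn{g}^2:=E\int|g(x)|^2dx$, \emph{where $V_0$ is given the density $\omega$}. By \eqref{qbounds}, $\tn{g(V_t,\cdot)}\asymp\|g\|_2$ for deterministic $g$. If $u$ is the Zvonkin transform of a regular field $b$, then by \eqref{mart}
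\[
\M_t(x):=u(t,V_t,x+B_t)-u(0,V_0,x)+\int_0^t(b+\nabla u\,b)(r,V_r,x+B_r)\,dr
\]
is a martingale. The central estimate is the following. It is proved in Section \ref{sec:QV}.

\begin{proposition}\label{QV}
For every regular field $b$ and every $k\in\Z$,
\[
z_k:=2^k\tn{\Delta_k\M_1}\le Ce_k(b)+C2^{-\kappa|k|/2}\sum_j2^{-\kappa j_+/2}e_j(b).
\]
\end{proposition}

We may assume that $[F]_\beta>0$. Let $b$ be a mollification of $\hat F$ with $\sup|b-\hat F|\le2^{-n}[F]_\beta$. It is a regular field, and $e_k(b)\le e_k(\hat F)$. Let $u$ be its Zvonkin transform. After time $\tau$ we modify $X$ and $X'$ so that they follow $\dot x=V_t+b(t,x)$. With $g=(I_d+\nabla u)(\hat F-b)$, \eqref{mart} shows that
\[
Z_t:=Y_t+u(t,V_t,X_t)-u(t,V_t,X'_t)-\int_{t_0}^{t\wedge\tau}\big(g(r,V_r,X_r)-g(r,V_r,X'_r)\big)dr
\]
is a bounded martingale on $[t_0,1]$. By Proposition \ref{basic}-(a), $|Z-Y|\le C[F]_\beta(|Y|+2^{-n})$. Hence
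\begin{equation}\label{ZY}
|\Psi_n(Z)-\Psi_n(Y)|\le C[F]_\beta.
\end{equation}
Divide $[t_0,1]$ into $N$ equal parts by points $t_i$. Below, $O(\cdot)$ may depend on everything except $N$ and $i$. By Jensen's inequality and the martingale property,
\begin{equation}\label{jensen}
E[\Psi_n(Z_{t_{i+1}})\,|\,\F_{t_i}]-\Psi_n(Z_{t_i})\le\frac{E[|Z_{t_{i+1}}-Z_{t_i}|^2\,|\,\F_{t_i}]}{4^{-n}+|Z_{t_i}|^2}.
\end{equation}
We have $Z_{t_{i+1}}-Z_{t_i}=\eta_i(X_{t_i})-\eta_i(X'_{t_i})+O(1/N)$, where
\[
\eta_i(x):=u(t_{i+1},V_{t_{i+1}},x+B_{t_{i+1}}-B_{t_i})-u(t_i,V_{t_i},x).
\]
Let $g_i(v,x)=(E_{t_i,v}|\nabla S_n\eta_i(x)|^2)^{1/2}$, let $g_i^*$ be its Hardy--Littlewood maximal function in $x$, and set
\[
h_i(v,x)=g_i^*(v,x)^2+4^nE_{t_i,v}|\eta_i(x)-S_n\eta_i(x)|^2.
\]
The inequality $|\phi(x)-\phi(x')|\le C|x-x'|(|\nabla\phi|^*(x)+|\nabla\phi|^*(x'))$ holds for $C^1$ functions with values in a Hilbert space, with the same proof as for scalar functions. Apply it to $S_n\eta_i$, viewed as a function with values in $L^2(\Pb_{t_i,v})$. By the Markov property and \eqref{ZY}, the right-hand side of \eqref{jensen} is at most
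\[
Ch_i(V_{t_i},X_{t_i})+Ch_i(V_{t_i},X'_{t_i})+O(N^{-2}).
\]
The density bound, the inequality $\omega\ge C^{-1}R^{-d-\alpha}$ on $\Bb_R$, the maximal theorem and Plancherel's theorem give
\[
E[h_i(V_{t_i},X_{t_i});\,t_i<\tau]\le CDR^{d+\alpha}\iint h_i\,\omega\,dv\,dx\le CDR^{d+\alpha}\sum_k4^{k\wedge n}\tn{\Delta_k\eta_i}^2,
\]
and likewise for $X'$. Now $\eta_i(\cdot+B_{t_i})=\M_{t_{i+1}}-\M_{t_i}+O(1/N)$ in $L^2(dx)$. By the orthogonality of martingale increments and Proposition \ref{QV},
\[
\sum_i\sum_k4^{k\wedge n}\tn{\Delta_k\eta_i}^2\le2\sum_k4^{-(k-n)_+}z_k^2+O(1/N)\le C\mathcal E_n(\hat F)+O(1/N).
\]
Let $\tau_N$ be the first $t_i\ge\tau$. Sum \eqref{jensen} over the $i$ with $t_i<\tau$ and use \eqref{ZY}. This gives the desired inequality for $\tau_N$, up to $O(1/N)$. We conclude by letting $N\to\infty$, since $Y$ is continuous and bounded. \qed

\subsection{Proof of Proposition \ref{QV}}\label{sec:QV}

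The gain of half a derivative comes from the next lemma, proved in Section \ref{sec:av}.

\begin{lemma}[Velocity averaging]\label{av}
If $0\le s\le t\le1$ and $t-s\le\ell_k$, then
\[
\tn{\textstyle\int_s^tb_k(r,\Phi^k_{s,r}(\cdot))\,dr}\le C2^{-k/2}\|b_k\|_{L^2([s,t]\times\R^d)}.
\]
\end{lemma}

\paragraph{First step: reduction to the source term.} For $A\in\{\Delta_k,\nabla S_k\}$ and $t-s\le\ell_k$ we have
\begin{equation}\label{compare}
\tn{\M^A_{s,t}}\asymp\tn{A(\M_t-\M_s)}.
\end{equation}
Indeed, for $s\le r\le r'\le t$,
\[
\M^A_{s,r'}-\M^A_{s,r}=A(\M_{r'}-\M_r)\big(\Phi^k_{s,r}(\cdot)-B_r\big)+O(r'-r)\quad\text{in }L^2(dx),
\]
and the Jacobian of $\Phi^k_{s,r}$ lies in $[1/2,2]$. Summing squares over a partition whose mesh tends to zero gives \eqref{compare}.

Put $I_k(s,t)=\int_s^tG_k(r,V_r,\Phi^k_{s,r}(\cdot))dr$ and
\[
x_k:=2^k\Big(\frac1{\ell_k}\int_0^1\|u_k(r)\|_2^2\,dr\Big)^{1/2},\qquad y_k:=2^k\sup\Big(\sum_i\tn{I_k(s_i,t_i)}^2\Big)^{1/2}.
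\]
The supremum is over finite families of non-overlapping intervals $[s_i,t_i]\subset[0,1]$ of length at most $\ell_k$. With $s'=(s+\ell_k)\wedge1$ we have $D_k(s)(V_s,\cdot)=E[I_k(s,s')\,|\,\F_s]$. So \eqref{iter} and Young's inequality for sequences give
\[
\sum_{i\ge0:\ s+i\ell_k\le1}\|u_k(s+i\ell_k)\|_2^2\le C4^{-k}y_k^2,\qquad s\in[0,\ell_k].
\]
Integrating in $s$ bounds $x_k$. Taking $s=0$ and using \eqref{MA} and \eqref{compare} bounds $z_k$. Thus
\begin{equation}\label{xyz}
x_k+z_k\le Cy_k.
\end{equation}

\paragraph{Second step: the remainder.} Let $\phi_k$ be the kernel of $\Delta_k$. Since $\int\phi_k=0$, the commutator identity of \cite{CET} gives $G_k=(I_d+\nabla S_ku)\,b_k+R_k$, where
\[
R_k=\int\phi_k(y)\,(\delta_{-y}\nabla u)(\delta_{-y}b)\,dy+\nabla u_k\,(b-S_kb)+(\nabla u-\nabla S_ku)\,b_k.
\]
Bounding the factors that contain $b$ in the supremum norm, we get
\[
\|R_k(r)\|_2\le C\eps2^{-k\beta}\sum_j\min\{1,2^{j-k}\}\,2^j\|u_j(r)\|_2.
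\]
We have $\ell_j\asymp2^{-j_+/H}$ and $\kappa<1/H<1$. Hence $\min\{1,2^{j-k}\}(\ell_j/\ell_k)^{1/2}\le C2^{\kappa(k_+-j_+)/2}$ for all $j,k$. Set
\[
\mathcal N:=\sum_j2^{-\kappa j_+/2}(x_j+z_j),
\]
which is finite. By the Cauchy--Schwarz inequality in time and \eqref{ellk}, the contribution of $R_k$ to $y_k$ is at most
\[
C2^k\ell_k^{1/2}\Big(\int_0^1\|R_k(r)\|_2^2dr\Big)^{1/2}\le C\eps\,\ell_k2^{k(1-\beta)}2^{\kappa k_+/2}\mathcal N\le C\eps2^{-\kappa|k|/2}\mathcal N.
\]

\paragraph{Third step: the paraproduct.} Fix $[s,t]$ with $t-s\le\ell_k$. By \eqref{MA},
\[
I_d+\nabla S_ku(r,V_r,\Phi^k_{s,r}(x))=\Gamma_r(x)+\M^{\nabla S_k}_{s,r}(x),
\]
where $\Gamma$ is absolutely continuous in $r$. By \eqref{GA} and Proposition \ref{basic}-(a), $|\Gamma_s|\le C$ and $|\dot\Gamma_r|\le\sup|G^{\nabla S_k}|\le C2^{k(1-\beta)}\le C/\ell_k$. Integrating by parts in $r$ and using Lemma \ref{av}, we obtain
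\[
\tn{\textstyle\int_s^t\Gamma_r\,b_k(r,\Phi^k_{s,r})\,dr}\le C2^{-k/2}\|b_k\|_{L^2([s,t]\times\R^d)}.
\]
This term contributes at most $Ce_k(b)$ to $y_k$. For the martingale term we use $|b_k|\le C\eps2^{-k\beta}$ and \eqref{compare}:
\[
\tn{\textstyle\int_s^t\M^{\nabla S_k}_{s,r}\,b_k(r,\Phi^k_{s,r})\,dr}\le C\eps\,\ell_k2^{-k\beta}\tn{\nabla S_k(\M_t-\M_s)}.
\]
By the orthogonality of increments, its contribution to $y_k$ is at most
\[
C\eps2^{-\kappa|k|}\tn{\nabla S_k\M_1}\le C\eps2^{-\kappa|k|}\sum_{j\le k}z_j\le C\eps2^{-\kappa|k|/2}\mathcal N.
\]
Together with \eqref{xyz}, we have shown that $x_k+z_k\le Ce_k(b)+C\eps2^{-\kappa|k|/2}\mathcal N$. Multiply by $2^{-\kappa k_+/2}$ and sum over $k$. For small $\eps$ this gives $\mathcal N\le C\sum_j2^{-\kappa j_+/2}e_j(b)$, and the proposition follows. \qed

\subsection{Proof of Lemma \ref{av}}\label{sec:av}

For $k\le0$ the Cauchy--Schwarz inequality in time is enough. Let $k>0$ and $\rho=2^{-k/(1+\alpha)}$, so that $t-s\le K\rho^\alpha$. Let $\bar\mu$ be a mollification of $\mu$ in $v$ at scale $\rho$. Since $\gamma>1-\alpha$ and $\beta>1/(1+\alpha)$, for $m=1,2$ we have
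\begin{equation}\label{coef}
|\mu-\bar\mu|+\rho^m|\nabla_v^m\bar\mu|\le C\eps\rho^{1-\alpha},\qquad 2^{-km}|\nabla^mS_kb|\le C\eps2^{-k}\rho^{-\alpha}.
\end{equation}
Let $\mathcal T=\partial_r+\bar\mu\cdot\nabla_v+(v+S_kb)\cdot\nabla_x$. Denote by $\mathcal Gg$ the solution on $[s,t]$ of $\mathcal T\psi=-g$, $\psi(t)=0$. We use the translation invariant norm
\[
\|g\|_*:=\sup_{r\in[s,t]}\ \sup_{v_0\in\R^d}\|g(r)\|_{L^2(\Bb_1(v_0)\times\R^d)}.
\]
By \eqref{coef}, the characteristic flow of $\mathcal T$ has Jacobian close to $1$, and its $v$-component maps unit balls into balls of radius $2$. Hence
\begin{equation}\label{trivial}
\|\mathcal Gg\|_*\le C\rho^\alpha\|g\|_*.
\end{equation}

\paragraph{First step: sources independent of $v$.} We claim that if $g=g(r,x)$ has Fourier support in $\{|\xi|\ge2^{k-1}\}$, then
\begin{equation}\label{gain}
\|\mathcal Gg\|_*\le C2^{-k/2}\|g\|_{L^2([s,t]\times\R^d)}.
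\end{equation}
Let $h$ solve the adjoint equation $\partial_rh+\operatorname{div}_v(\bar\mu h)+\operatorname{div}_x((v+S_kb)h)=0$ on $[r_0,t]$, with $h(r_0)\in C_c^\infty(\Bb_1(v_0)\times\R^d)$ of unit norm in $L^2(\R^{2d})$. Then $h(r)$ is bounded in $L^2(\R^{2d})$, its support in $v$ lies in a ball of radius $2$, and $\langle\mathcal Gg(r_0),h(r_0)\rangle=\int_{r_0}^t\langle g,h\rangle dr$.

Let $(\zeta,\xi)$ be the Fourier variables of $(v,x)$ and $\langle\xi\rangle=(1+|\xi|^2)^{1/2}$. Following \cite{JLT}, consider the bounded self-adjoint operator $\mathcal R$ with symbol $\mathfrak m=\frac{\zeta}{\langle\zeta\rangle}\cdot\frac{\xi}{\langle\xi\rangle}$. Its symbol satisfies
\[
\xi\cdot\nabla_\zeta\mathfrak m\ge|\xi|^2\langle\xi\rangle^{-1}\langle\zeta\rangle^{-3}.
\]
The term $v\cdot\nabla_x$ contributes $-\iint(\xi\cdot\nabla_\zeta\mathfrak m)|\hat h|^2$ to $\frac d{dr}\langle\mathcal Rh,h\rangle$. The other terms contribute the divergences of $\bar\mu$ and $S_kb$, and the commutators of $\mathcal R$ with $\bar\mu\cdot\nabla_v$ and $S_kb\cdot\nabla_x$.

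Write $\mathcal R=\sum_jm_j(D_v)m_j(D_x)$ with $m_j(\xi)=\xi_j/\langle\xi\rangle$. Since $\bar\mu$ does not depend on $x$ and $S_kb$ does not depend on $v$, each commutator involves only one of the two factors. We use the Calder\'on--Coifman--Meyer theorem \cite{CoM}: the commutator of an operator with symbol in $S^1_{1,0}$ and a Lipschitz function $\phi$ has norm at most $C\|\nabla\phi\|_\infty$ on $L^2$. Applied to $m_j(D)\partial_i$, and combined with \eqref{coef}, it bounds all these contributions by $C\rho^{-\alpha}$. Integrating in time, we find
\[
\int_{r_0}^t\iint\frac{|\xi|^2}{\langle\xi\rangle\langle\zeta\rangle^3}|\hat h|^2\,d\zeta\,d\xi\,dr\le C.
\]
Finally $\langle g,h\rangle=\langle\chi_r(v)g,h\rangle$, where $\chi_r$ is a translate of $\chi(\cdot/2)$. Since $\chi\in H^{3/2}(\R^d)$, the Cauchy--Schwarz inequality in Fourier variables gives \eqref{gain}.

\paragraph{Second step: derivatives.} Let $\psi=\mathcal Gb_k$ and $\mathfrak b=2^{-k/2}\|b_k\|_{L^2([s,t]\times\R^d)}$. For $i+j\le2$ set $n_{i,j}=\rho^i2^{-kj}\|\nabla_v^i\nabla_x^j\psi\|_*$, which is finite. We differentiate $\mathcal T\psi=-b_k$ with the operators $\rho\nabla_v$ and $2^{-k}\nabla_x$. Three kinds of terms appear on the right-hand side.
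\begin{itemize}
\item The derivatives of $b_k$ are covered by \eqref{gain}.
\item The commutator of $\rho\nabla_v$ with $v\cdot\nabla_x$ is $\rho^{-\alpha}2^{-k}\nabla_x$. It replaces a scaled $v$-derivative of $\psi$ by a scaled $x$-derivative.
\item By \eqref{coef}, all other terms are scaled derivatives of $\psi$ with coefficients bounded by $C\eps\rho^{-\alpha}$.
\end{itemize}
By \eqref{trivial}, with the convention $n_{-1,j}=0$,
\[
n_{i,j}\le C\mathfrak b+Cn_{i-1,j+1}+C\eps\sum_{i'+j'\le2}n_{i',j'}.
\]
We use this for $i=0,1,2$ in turn and then absorb the last sum. The result is $n_{i,j}\le C\mathfrak b$.

\paragraph{Third step: It\^o's formula.} Let $\mathcal L^0$ be the generator of $V$ without its drift. It\^o's formula for $\psi(r,V_r,\Phi^k_{s,r}(x))$ gives
\[
\int_s^tb_k(r,\Phi^k_{s,r}(x))dr=\psi(s,V_s,x)+\int_s^t\big((\mu-\bar\mu)\cdot\nabla_v\psi+\mathcal L^0\psi\big)(r,V_r,\Phi^k_{s,r}(x))\,dr+N_t(x),
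\]
where $N(x)$ is a martingale. For any $g$ we have $\tn{g(r,V_r,\Phi^k_{s,r})}\le C\|g(r)\|_2\le C\|g\|_*$. By \eqref{coef} and the second step, $\|(\mu-\bar\mu)\cdot\nabla_v\psi\|_*\le C\rho^{-\alpha}\mathfrak b$.

If $\alpha<2$, the jump kernel of $V$ is symmetric in the jump $w$ and bounded by $C|w|^{-d-\alpha}$. The first and second differences of $\psi$ in $v$, with step $w$, have $\|\cdot\|_*$-norms at most $C\mathfrak b\min\{1,|w|/\rho\}$ and $C\mathfrak b\min\{1,|w|^2/\rho^2\}$. Therefore
\[
\|\mathcal L^0\psi\|_*\le C\rho^{-\alpha}\mathfrak b,\qquad\tn{N_t}^2\le C(t-s)\rho^{-\alpha}\mathfrak b^2.
\]
If $\alpha=2$, the same bounds follow from those on $n_{2,0}$ and $n_{1,0}$. As $t-s\le K\rho^\alpha$, each of the three terms in It\^o's formula has norm at most $C\mathfrak b$. \qed

\section{Counterexamples}\label{sec:counter}

In this section $d\ge2$ and $V=V_0+L$.

\subsection{A cascade of random shears}

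Fix times $T\ge t_1>t_2>\cdots$ tending to $0$, and put $J_n=(t_{n+1},t_n]$. Fix also wavelengths $r_n\downarrow0$ with $r_n\le C_1r_{n+1}$, bounded amplitudes $A_n$, speeds $\rho_n$ and bounded radii $R_n$, such that
\begin{equation}\label{confine}
|X_0|+t_n\rho_n+r_n+5\sum_{m\ge n}A_m|J_m|\le R_n\quad\text{a.s.}
\end{equation}
Split $J_n$ into $K_n=\lceil2\rho_n|J_n|/r_n\rceil$ equal intervals $J_{n,i}$, and let $\psi(z)=(5-|z|)_+$. For $t\in J_{n,i}$ set
\[
F(t,x)=A_n\,\chi(x/R_n)\sum_{m\in\Z}\varsigma_{n,i,m}\,\psi\Big(\frac{x\cdot\mathbf e_n'}{r_n}-10(m+\theta_{n,i})\Big)\,\mathbf e_n,
\]
and set $F=0$ at all other times. Here $(\mathbf e_n,\mathbf e_n')$ is a uniformly distributed orthonormal pair, $\theta_{n,i}$ is uniform on $[0,1]$, and $\varsigma_{n,i,m}$ is a symmetric sign. These variables are independent of one another and of $(X_0,V)$. We denote their joint law by $\Pb'$. Every realization satisfies
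\begin{equation}\label{Fbounds}
|F|\le5A_n,\qquad|\delta_hF|\le CA_n\min\{1,|h|/r_n\},\qquad\operatorname{supp}F(t,\cdot)\subset\overline\Bb_{2R_n},\qquad t\in J_n.
\end{equation}
Call $n$ \emph{good} if $\sup_{[0,t_n]}|V|\le\rho_n$. Let $\Omega_0$ be the event that, for every $k$, at least half of the integers $1,\dots,k$ are good.

\begin{lemma}\label{cascade}
There is $N_0=N_0(d,C_1)\ge2$ with the following property. If $\Pb(\Omega_0)>0$ and
\begin{equation}\label{large}
K_n\ge N_0,\qquad A_n^2|J_n|\ge N_0\,r_n\rho_n\qquad\text{for all }n,
\end{equation}
then pathwise uniqueness fails for some realization of $F$.
\end{lemma}

\begin{proof}
Let $X^N$ and $X'^N$ solve \eqref{X} with the Lipschitz drift $\mathbf 1_{\{t>t_N\}}F$, starting from $X_0$ and $X_0+(r_N,0,\dots,0)$. Their difference $Y$ never vanishes. Fix a realization of $(X_0,V)$ in $\Omega_0$, and let $n<N$. The quantity $y_n:=|Y_t\cdot\mathbf e'_n|$ is constant on $J_n$. Hence
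\[
\Lambda_n:=|Y_{t_n}|/\min\{y_n,r_n\}\ge1.
\]

Suppose that $n$ is good. Condition on the variables of index larger than $n$ and on $(\mathbf e_n,\mathbf e_n')$. By \eqref{confine}, the cutoff equals $1$ along both trajectories during $J_n$. The function $z_t:=\min\{X^N_t\cdot\mathbf e_n',X'^N_t\cdot\mathbf e_n'\}/r_n$ is determined by the conditioning, and it varies by at most $1/2$ on each $J_{n,i}$.

Call $i$ a \emph{hit} if, for some $m$, the number $z_t-10(m+\theta_{n,i})$ lies in $[1,3]$ at the left end of $J_{n,i}$. Hits occur independently with probability $1/5$. So there are at least $K_n/10$ of them, except with probability $C/K_n$.

Given the $\theta_{n,i}$, the variable $Y_{t_n}\cdot\mathbf e_n$ is an affine function of the signs $\varsigma_{n,i,m}$. We have $\psi(z)-\psi(z+y)\ge\min\{y,1\}$ for $z\in[0,4]$ and $y\ge0$. Each hit therefore provides a sign whose coefficient is at least $A_n|J_n|\min\{y_n,r_n\}/(K_nr_n)$ in absolute value.

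We now use the Littlewood--Offord inequality of Erd\H os \cite{Er}: a sum of $k$ independent signs with coefficients at least $1$ in absolute value lies in a given interval of length $l$ with probability at most $C(1+l)k^{-1/2}$. By \eqref{large}, it gives
\[
\Pb'(\Lambda_n\le x)\le CK_n^{-1/2}+Cx\frac{r_nK_n^{1/2}}{A_n|J_n|}\le C(1+x)N_0^{-1/2}.
\]
Take $x=N_0^{1/3}$ and recall that $\Lambda_n\ge1$. The conditional mean of $\Lambda_n^{-1/2}$ is then at most $\lambda_n:=CN_0^{-1/6}$. If $n$ is not good, it is at most $\lambda_n:=1$.

Put $m_n=E'(r_n/|Y_{t_n}|)^{1/2}$, so that $m_N=1$. We have $r_n/|Y_{t_n}|=\Lambda_n^{-1}\max\{1,r_n/y_n\}$. Moreover $E'|y\cdot\mathbf e_n'|^{-1/2}=c_d|y|^{-1/2}$ with $c_d<\infty$. Hence
\[
m_n\le C_2\lambda_n(1+m_{n+1}),\qquad C_2=C_2(d,C_1).
\]
By the definition of $\Omega_0$, we get $m_1\le2\sum_{k\ge1}(CC_2N_0^{-1/12})^k\le1/2$ for large $N_0$. By Markov's inequality, $\Pb'(|Y_{t_1}|\ge r_1)\ge1/2$.

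By Fubini's theorem and the reverse Fatou lemma, some realization of $F$ satisfies
\[
\limsup_{N\to\infty}\Pb\big(|X^N_{t_1}-X'^N_{t_1}|\ge r_1\big)\ge\tfrac12\Pb(\Omega_0)>0.
\]
Apply Remark \ref{compact} along a subsequence that attains this limit superior. We obtain two solutions with the same $V$ and $X_0$. By the portmanteau theorem, they differ with positive probability.
\end{proof}

\subsection{Proofs of Theorem \ref{th:counter} and Corollary \ref{cor}}

\begin{proof}[Proof of Theorem \ref{th:counter}]
In each case we choose three large constants in turn: $\rho$ so that $\Pb(\Omega_0)>0$, then $\lambda$ so that \eqref{large} holds, and then $R$ so that \eqref{confine} holds.

(a) Take $t_n=T/n$, $r_n=\lambda^{-1}2^{-n}$, $A_n=n2^{-n/2}$, $\rho_n=\rho$ and $R_n=R$. With positive probability every $n$ is good. Both $K_n$ and $A_n^2|J_n|/(r_n\rho_n)$ are bounded below by a constant times $\lambda$, so Lemma \ref{cascade} applies. By \eqref{Fbounds}, $F\in L^\infty_TC^\beta_b$ for all $\beta<1/2$, and
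\[
\int_0^T\sup_x|\delta_hF(t,x)|^2dt\le C\sum_n2^{-n}\min\{1,4^n|h|^2\}\le C|h|.
\]

(b), (c) In case (b) put $\varkappa=(1-1/\alpha)/(1-2\beta)$. In case (c) put $\beta=1/(1+\alpha)$ and $\varkappa=H$. In both cases
\[
\varkappa(1-2\beta)=1-1/\alpha,\qquad\varkappa\ge H,\qquad1+\beta\varkappa\ge H.
\]
Take
\[
t_n=(T\wedge1)2^{-n},\qquad r_n=\lambda^{-1}t_n^\varkappa,\qquad A_n=t_n^{\beta\varkappa},\qquad\rho_n=\rho\,t_n^{1/\alpha},\qquad R_n=R\,t_n^H.
\]
By the self-similarity of $V=L$, the indicators of the events $\{n\text{ is not good}\}$ form a stationary sequence. The maximal ergodic inequality gives $\Pb(\Omega_0^c)\le2\Pb(1\text{ is not good})$, which is less than $1$ for large $\rho$. Next, $K_n\ge\lambda\rho$ and $A_n^2|J_n|/(r_n\rho_n)=\lambda/(2\rho)$. The left-hand side of \eqref{confine} is $O(t_n^H)$. So Lemma \ref{cascade} applies. Since $A_n\le Cr_n^\beta$, we have $F\in L^\infty_TC^\beta_b$. This proves (c).

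In case (b), for $t\in J_n$ and $0<r\le t^H$, \eqref{Fbounds} gives
\[
|\delta_hF(t,x)|^2\le C|h|A_n^2/r_n\le C|h|\,t^{-(1-1/\alpha)}\le C|h|\,r^{-\frac{\alpha-1}{\alpha+1}}.
\]
This implies \eqref{Mor} with $a=\frac{\alpha-1}{\alpha+1}$. Also
\[
\|\delta_hF(t,\cdot)\|_{L^p}\le CA_nR_n^{d/p}r_n^{-s}|h|^s\le Ct_n^{Hd/p-\varkappa(s-\beta)}|h|^s.
\]
The exponent of $t_n$ is non-negative exactly when $p(s-\beta)\le Hd/\varkappa=\frac{\alpha+1}{\alpha-1}d(1-2\beta)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
If \eqref{range} holds, apply Proposition \ref{examples}-(d) and Theorem \ref{main}-(ii). If $s<1/2$, the compactly supported drift of Theorem \ref{th:counter}-(a) satisfies \eqref{Besov} for every $p$. If the second inequality in \eqref{range} fails, use Theorem \ref{th:counter}-(b).
\end{proof}

\end{document}
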